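\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\set}[1]{\ensuremath{\left\{#1 \right\}}}
\newcommand{\lir}[1]{\chi_{\mathrm{irr}}'(#1)}

\title{Note on locally irregular $3$-edge-coloring\\ of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	An edge-coloring is \textit{locally irregular} if the two ends of each edge are incident with different numbers of edges of its color.
	We prove that three colors suffice for every subcubic graph that has such a coloring at all.
	The bound is tight and settles the Local Irregularity Conjecture for subcubic graphs, a case left open by Lu\v{z}ar et al.
	(Locally irregular edge-coloring of subcubic graphs, Discrete Appl. Math. 339 (2023), 136--148).
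\end{abstract}

\bigskip
{\noindent\small \textbf{Keywords:} Locally irregular edge-coloring, locally irregular chromatic index, subcubic graph, cactus.}

\section{Introduction}

All graphs in this note are finite and simple. A graph is \textit{subcubic} if its degrees are at most $3$,
and \textit{locally irregular} if adjacent vertices always have different degrees.
A \textit{locally irregular edge-coloring}, or \textit{LIEC}, is an edge-coloring in which each color class forms a locally irregular graph.
Graphs having a LIEC are called \textit{decomposable}. For such a graph $G$, the least number of colors in a LIEC
is the \textit{locally irregular chromatic index} $\lir{G}$.

These notions were introduced in 2015 by Baudon, Bensmail, Przyby{\l}o, and Wo\'{z}niak~\cite{BBPW} in connection with the 1-2-3 Conjecture~\cite{KLT}.
They showed that the only connected graphs that are not decomposable are the paths and cycles of odd length and the members of an explicit family of subcubic cacti.
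Here a \textit{cactus} is a connected graph, possibly a tree, whose cycles are pairwise edge-disjoint.
They also conjectured that three colors are enough for all other graphs.
Sedlar and \v{S}krekovski~\cite{SS1} found a cactus $H_0$, of maximum degree $5$, with $\lir{H_0}=4$, and then proved that it is the only counterexample among cacti.

\begin{theorem}[Sedlar, \v{S}krekovski~\cite{SS1,SS2}]
	\label{thm:cacti}
	Every decomposable cactus $G \neq H_0$ satisfies $\lir{G} \le 3$. In particular, this holds for every decomposable subcubic cactus.
\end{theorem}

The Local Irregularity Conjecture now has the following form.

\begin{conjecture}[Baudon et al.~\cite{BBPW}; Sedlar, \v{S}krekovski~\cite{SS2}]
	\label{conj:lic}
	Every connected decomposable graph $G \neq H_0$ satisfies $\lir{G} \le 3$.
\end{conjecture}

The conjecture is true for graphs of minimum degree at least $10^{10}$~\cite{Prz}.
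For arbitrary decomposable graphs, Bensmail, Merker, and Thomassen~\cite{BMT} obtained the first constant bound, $328$.
It was lowered to $220$ in~\cite{LPS}, and recently to $18$ by Lintzmayer et al.~\cite{LMSS}.
For subcubic graphs, the best known bound exceeds the conjectured one by a single color.

\begin{theorem}[Lu\v{z}ar, Przyby{\l}o, Sot\'{a}k~\cite{LPS}]
	Every decomposable subcubic graph $G$ satisfies $\lir{G} \le 4$.
\end{theorem}

Lu\v{z}ar et al.~\cite{Six} reduced the bound to $3$ for decomposable claw-free subcubic graphs and for ring permutation graphs,
which include the cycle permutation graphs and the generalized Petersen graphs.
They also gave infinitely many cubic graphs that need three colors. The following question remained open, even for cubic graphs.

\begin{question}[\cite{Six}]
	\label{q:main}
	Does every decomposable subcubic graph have a LIEC with at most three colors?
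\end{question}

We show that it does, and so Conjecture~\ref{conj:lic} holds for maximum degree at most $3$.

\begin{theorem}
	\label{thm:main}
	Every decomposable subcubic graph $G$ satisfies
	$$
		\lir{G} \le 3\,.
	$$
\end{theorem}

The plan of the proof resembles that in the work of Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k~\cite{LMS} on list star edge-coloring.
They split a subcubic graph into a matching and a cactus, and color the matching first so that it creates no conflict later.
They then color the cactus, taking care in advance of the cycles on which this could fail.
A matching is not locally irregular; our proof uses a system of claws, and we give all the claws the same color.

We borrow three ideas. Spending one color on a locally irregular subgraph and two on a remaining tree is how ring permutation graphs are treated in~\cite{Six}.
Coloring a rooted graph correctly except at its root edge is the method used for trees by Baudon, Bensmail, and Sopena~\cite{BBS}.
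Aiming for a remainder with an even number of edges goes back to~\cite{BMT}.

\section{Proof of Theorem~\ref{thm:main}}

The proof has three parts. We begin with three lemmas on coloring cacti so that the third color is confined to cycles.
Next, we obtain a cactus by removing claws, and use it to color every connected subcubic graph that is not itself a cactus.
The theorem then follows at once.

A graph is \textit{even} or \textit{odd} according to the parity of its number of edges.
Given an edge-coloring, the \textit{$c$-degree} of a vertex is the number of its incident edges of color $c$.
An edge of color $c$ is \textit{good} if its ends have different $c$-degrees. Thus a LIEC is a coloring in which all edges are good.
An edge-coloring is \textit{tame} if it uses only the colors $1,2,3$, and every edge of color $3$ lies on a cycle.
In a subcubic cactus, the cycles are pairwise vertex-disjoint, and every edge outside the cycles is a bridge.

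A \textit{rooted cactus} is a subcubic cactus with a distinguished vertex $v$ of degree $1$, the \textit{root}. Let $vu$ be its \textit{root edge}.
A coloring of a rooted cactus has \textit{type $t$} if it is tame, all edges other than $vu$ are good, and exactly $t$ edges at $u$ have the color of $vu$.
Exchanging the colors $1$ and $2$ does not affect the type, so we may always prescribe which of these two colors the root edge receives.

If $vu$ is a bridge of a subcubic cactus $K$, then $vu$ together with the component of $K-vu$ containing $u$ is a cactus rooted at $v$.
We call it the \textit{branch at $v$ through $u$}. Suppose that a coloring of $K$ restricts to a coloring of type $t$ on this branch, and that $vu$ has color $c$.
Then all edges of the branch are good if and only if the $c$-degree of $v$ is not $t$.
A vertex on a cycle has at most one branch. We call such a vertex \textit{odd} if it has an odd branch, and \textit{even} if it has an even branch or no branch.

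\begin{lemma}
	\label{lem:type}
	Every even rooted cactus has a coloring of type $2$. Every odd rooted cactus has a coloring of type $1$ or $3$.
\end{lemma}

\begin{proof}
	Let $R$ be a rooted cactus with root $v$ and root edge $vu$. We use induction on the number of edges. If $R$ is a single edge, it has type $1$.

	Suppose first that $u$ lies on no cycle. Give $vu$ the color $1$, and color the one or two other branches at $u$ by induction.
	Choose the colors of their root edges as follows.
	\begin{center}
	\begin{tabular}{l|c|c|c}
		other branches at $u$ & their root edges & parity of $R$ & resulting type \\ \hline
		odd        & $1$    & even & $2$ \\
		even       & $2$    & odd  & $1$ \\
		odd, even  & $1,2$  & even & $2$ \\
		odd, odd   & $2,2$  & odd  & $1$ \\
		even, even & $1,1$  & odd  & $3$
	\end{tabular}
	\end{center}
	In each row, $u$ has degree $2$ in the color of the root edge of an odd branch, and degree $1$ or $3$ in the color of the root edge of an even branch.
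	Hence these edges are good.

	Now let $u$ lie on a cycle $C=u_0u_1\dots u_{n-1}$, where $u_0=u$. We consider two cases.
	\begin{itemize}
		\item[$(a)$] Some $u_i$ with $i \ge 1$ is even. Give the color $3$ to the two edges of $C$ at $u_i$.
			If $u_i$ has a branch, give it a coloring of type $2$. Its root edge is then good.
			Deleting $u_i$ and its branch from $R$ leaves a smaller rooted cactus of the same parity as $R$, which we color by induction.
			All other edges of color $3$ lie on cycles disjoint from $C$, so the two edges of $C$ at $u_i$ are good.

		\item[$(b)$] All of $u_1,\dots,u_{n-1}$ are odd. Then $R$ is even, and we need a coloring of type $2$.
			By induction, the branches at these vertices have colorings of type $1$ or $3$.
			Put $e_i=u_iu_{i+1}$, with indices modulo $n$, and let $b_i$ be the bridge at $u_i$, so that $b_0=vu$.

			If $n$ is even, give $b_i$ and $e_i$ a common color $c_i \in \set{1,2}$, where $c_i \neq c_{i-1}$ for all $i$.
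			Then $u_i$ has $c_i$-degree $2$ and $u_{i+1}$ has $c_i$-degree $1$, so the coloring has type $2$.

			If $n$ is odd and the branch at some $u_j$, $j \ge 1$, has type $1$, do the same, except that $c_j=c_{j-1}$.
			Now $u_j$ has $c_j$-degree $3$ and its three neighbors have smaller $c_j$-degrees. The coloring again has type $2$.

			In the remaining case, the branches at $u_1,\dots,u_{n-1}$ all have type $3$.
			Color $b_0,\dots,b_{n-1}$ alternately with $1$ and $2$, give $e_i$ the color of $b_i$ for $0 \le i \le n-3$, and give $e_{n-2}$ and $e_{n-1}$ the color $3$.
			Each edge of $C$ has ends of degrees $2$ and $1$ in its color.
			Each $u_i$ has degree at most $2$ in the color of $b_i$, with equality for $i=0$. Thus the coloring has type $2$. \qedhere
	\end{itemize}
\end{proof}

From now on, we fix a coloring given by Lemma~\ref{lem:type} for every rooted cactus, and call its type the \textit{type} of that rooted cactus.
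Note that a branch through a vertex of degree at most $2$ cannot have type $3$.

\begin{lemma}
	\label{lem:close}
	A subcubic cactus $K$ has a tame LIEC in each of the following cases.
	\begin{itemize}
		\item[$(a)$] $K$ is even and has a bridge.
		\item[$(b)$] Some vertex of degree $2$ lies on no cycle and has a branch of type $3$.
		\item[$(c)$] Some vertex of degree $3$ lies on no cycle, and the types of its branches are not $2,2,3$ in any order.
	\end{itemize}
\end{lemma}

\begin{proof}
	$(a)$ Let $uv$ be a bridge. The branch at $u$ through $v$ and the branch at $v$ through $u$ cover $K$ and share only the edge $uv$.
	Hence exactly one of them is even, and their types differ. Color both so that $uv$ receives the color $1$.

	$(b)$ If the other branch has type $2$, give the two root edges different colors. Otherwise, give them the same color.

	$(c)$ If no branch has type $3$, give the three root edges the same color.
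	Otherwise, at most one branch has type $2$. Select that branch if it exists, and a branch of type $3$ if it does not.
	Give the root edge of the selected branch the color $2$, and the other two root edges the color $1$.
	The selected branch does not have type $1$ and the other two do not have type $2$, so all three root edges are good.
\end{proof}

\begin{lemma}
	\label{lem:cycle}
	Let $K$ be a subcubic cactus consisting of a cycle $C$ and a single branch at a vertex $v$ of $C$.
	Suppose that the branch has type $1$, or that it has type $2$ and $C$ is even.
	Then $K$ has a tame LIEC in which the color $3$ does not appear on $C$.
\end{lemma}

\begin{proof}
	Give the root edge of the branch the color $1$, and let $n$ be the length of $C$.
	We list the colors along $C$ starting from $v$, with exponents denoting repetition.

	If $n \not\equiv 3 \pmod 4$, write $n=4k+2+a+b$ with $k \ge 0$ and $a,b \in \set{1,2}$, and use the sequence
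	$$
		1^a\,(2\,2\,1\,1)^k\,2\,2\,1^b\,.
	$$
	Then $v$ has $1$-degree $3$, and all edges are good.
	If $n=4k+3$, then the branch has type $1$, and we use the sequence $1\,(2\,2\,1\,1)^k\,2\,2$.
	Now $v$ has $1$-degree $2$, and again all edges are good.
\end{proof}

We next find the cactus. The following fact is familiar from the study of nonseparating independent sets (see, e.g.,~\cite{Spe}), and we include its short proof.

\begin{lemma}
	\label{lem:dec}
	Let $G$ be a connected subcubic graph that is not a cactus.
	Then $G$ has a nonempty independent set $I$ of vertices of degree $3$ such that $G-I$ is a cactus.
\end{lemma}

\begin{proof}
	Among the independent sets $I$ of vertices of degree $3$ for which $G-I$ is connected, choose a maximal one.
	If $G-I$ is not a cactus, then it has a $2$-connected block that is not a cycle, and some vertex $v$ has three neighbors in this block.
	Then $v$ has no neighbor in $I$ and is not a cut vertex of $G-I$, so it can be added to $I$, a contradiction.
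	Hence $G-I$ is a cactus, and in particular $I \neq \emptyset$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
	\label{lem:main}
	Every connected subcubic graph that is not a cactus has a LIEC with at most three colors.
\end{lemma}

\begin{proof}
	Let $G$ be such a graph, let $I$ be given by Lemma~\ref{lem:dec}, and put $K=G-I$.
	We identify a set of edges with the subgraph formed by these edges and their ends.
	The \textit{remainder} of $S \subseteq E(G)$ is $E(G) \setminus S$.

	It suffices to find a locally irregular $S$ whose remainder has a LIEC with the colors $1,2,3$ in which no edge of color $3$ meets a vertex of $S$.
	Indeed, we can then give all of $S$ the color $3$. In particular, we are done if
	\begin{itemize}
		\item[$(*)$] $S$ is locally irregular, its remainder has a tame LIEC, and no cycle of the remainder contains a vertex of $S$.
	\end{itemize}

	Let $S_0$ be the set of edges incident with $I$. Its remainder is $K$.
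	Since $K$ is connected and has at least three vertices, each vertex of $K$ has at most two neighbors in $I$. Hence $S_0$ is locally irregular.

	Call a vertex of $K$ \textit{marked} if it has a neighbor in $I$. A marked vertex has degree at most $2$ in $K$.
	If it lies on a cycle of $K$, then it has exactly one neighbor in $I$.
	A \textit{leg} is an edge of a cycle of $K$ with exactly one marked end.
	Adding vertex-disjoint legs to $S_0$ preserves local irregularity, since the marked end of each added leg gets degree $2$ and its other end gets degree $1$.

	\medskip
	\noindent\textbf{Case 1.} \textit{$K$ is a cycle.}

	Let $w \in I$ have the neighbors $x,y,z$, and put $S=S_0-wz$. In $S$, the vertex $w$ has degree $2$ while $x$ and $y$ have degree $1$, so $S$ is locally irregular.
	The remainder is a cycle with one pendant edge. By Lemma~\ref{lem:cycle}, it has a LIEC using only the colors $1$ and $2$.

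	\medskip
	\noindent\textbf{Case 2.} \textit{$K$ is not a cycle, and some cycle $C$ of $K$ contains a marked vertex.}

	Every cycle of $K$ contains a vertex of degree $3$ in $K$, which is unmarked. So every cycle with a marked vertex contains a leg.
	Add to $S_0$ one leg from each such cycle other than $C$. Let $S_1$ be the resulting set and $K_1$ its remainder.
	Then $S_1$ is locally irregular and $K_1$ is a cactus. Moreover, $S_1$ meets $C$ exactly in its marked vertices and meets no other cycle of $K_1$.

	Consequently, for any leg $e$ of $C$, the set $S_1+e$ satisfies $(*)$ provided that the cactus $K_1-e$ has a tame LIEC.
	If $K_1$ is odd, this holds for every leg $e$ by Lemma~\ref{lem:close}$(a)$.
	So assume that $K_1$ is even. Branches and parities of vertices of $C$ now refer to $K_1$.

	Suppose that an even vertex $v$ of $C$ is unmarked, and so are both of its neighbors on $C$.
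	Add the two edges of $C$ at $v$ to $S_1$. They form a new component, which is locally irregular.
	The remainder consists of the branch at $v$, if there is one, and of a cactus containing the path $C-v$.
	Each of these is even and has a bridge, so $(*)$ holds by Lemma~\ref{lem:close}$(a)$. Thus we may assume that there is no such vertex $v$.

	A \textit{run} is a maximal path of unmarked vertices of $C$. By our assumption, the inner vertices of each run are odd, and so they have branches.
	Suppose that some run has at least two vertices and contains a vertex with a branch.
	Then we can name its ends $y$ and $y'$ so that the neighbor $u$ of $y$ in the run has a branch (possibly $u=y'$).
	Let $e$ and $e'$ be the legs of $C$ at $y$ and $y'$, respectively. There are three possibilities.
	\begin{itemize}
		\item If $y$ is even, consider $K_1-e$. The branch at $u$ through $y$ is odd and $y$ has degree at most $2$, so this branch has type $1$.
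			Lemma~\ref{lem:close}$(c)$ applies at $u$.
		\item If the branch at $y$ has type $3$, then Lemma~\ref{lem:close}$(b)$ applies at $y$ in $K_1-e$.
		\item If the branch at $y$ has type $1$, then Lemma~\ref{lem:close}$(c)$ applies at $y$ in $K_1-e'$.
	\end{itemize}

	We may therefore assume that every vertex of $C$ with a branch has two marked neighbors on $C$, so both of its edges on $C$ are legs.
	If such a vertex has a branch of type $3$, let $e$ be a leg at this vertex and apply Lemma~\ref{lem:close}$(b)$ to $K_1-e$.
	So assume that no branch at a vertex of $C$ has type $3$, and let $v$ be a vertex of $C$ with a branch.

	If another vertex $v'$ of $C$ has a branch, let $e$ be a leg at $v'$. In $K_1-e$, the vertex $v$ has degree $3$.
	Two of its branches go through marked vertices, so none of the three has type $3$, and Lemma~\ref{lem:close}$(c)$ applies.

	Finally, suppose that $v$ is the only vertex of $C$ with a branch. If the branch has type $2$, then it is even, and hence so is $C$.
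	By Lemma~\ref{lem:cycle}, $K_1$ has a tame LIEC without the color $3$ on $C$. No edge of color $3$ meets $S_1$, as required.

	\medskip
	\noindent\textbf{Case 3.} \textit{No cycle of $K$ contains a marked vertex.}

	Here $K$ is not a cycle, so it has a bridge. If $K$ is even, then $S_0$ satisfies $(*)$ by Lemma~\ref{lem:close}$(a)$.
	Assume that $K$ is odd. We change $S_0$ so that the remainder becomes even. Let $w \in I$ have the neighbors $x,y,z$.

	Suppose first that two of them, say $x$ and $y$, have no neighbor in $I-w$. As in Case~1, the set $S_0-wz$ is locally irregular.
	Its remainder is $K$ with the pendant edge $zw$ added. This is an even cactus with the same cycles as $K$, so $(*)$ holds by Lemma~\ref{lem:close}$(a)$.

	Otherwise, we may assume that both $x$ and $y$ have a neighbor in $I-w$. Then both have degree $1$ in $K$. Put
	$$
		S' = S_0-wy-wz\,.
	$$
	In $S'$, the vertex $w$ has degree $1$ and $x$ has degree $2$, so $S'$ is locally irregular.

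	Let $P$ be a path from $y$ to $z$ in $K$. Some vertex of $P$ has no neighbor in $I-w$.
	If not, then both ends of $P$ have degree $1$ in $K$ and its inner vertices have degree $2$.
	This gives $K=P$, which is impossible because $x$ is a third vertex of degree $1$.

	Let $q$ be the first vertex of $P$ with no neighbor in $I-w$. Let $r$ be its predecessor, and let $T$ be the subpath of $P$ from $y$ to $r$ (possibly $r=y$).
	The vertices of $T-y$ have degree $2$ in $K$. Hence $T$ is a component of $K-rq$, and it contains neither $x$ nor $z$.
	The only edge of $S'$ at $r$ joins it to a vertex of $I-w$, and no edge of $S'$ is incident with $q$.
	Let $T'$ be the path from $z$ to $r$ formed by $zw$, $wy$, and $T$.
	\begin{itemize}
		\item[$(a)$] If $q$ lies on no cycle of $K$, put $S=S'+rq$. In $S$, the vertex $r$ has degree $2$ and $q$ has degree $1$, so $S$ is locally irregular.
			The remainder is the cactus $K-V(T)$ with the pendant path $T'$ attached at $z$.
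			It has $|E(K)|+1$ edges and the same cycles as $K$.

		\item[$(b)$] If $q$ lies on a cycle $C$ of $K$, let $a$ and $b$ be its neighbors on $C$, and put $S=S'+rq+qa+qb$.
			No vertex of $C$ is marked. Hence $z \neq q$, and the vertices $q,r,a,b$ have degrees $3,2,1,1$ in $S$, respectively. So $S$ is locally irregular.
			The graph $K-V(T)-q$ is connected, since both neighbors of $q$ outside $T$ lie on the path $C-q$.
			The remainder is this cactus with the pendant path $T'$ attached at $z$.
			It has $|E(K)|-1$ edges, and its cycles are the cycles of $K$ other than $C$.
	\end{itemize}
	In both subcases, the remainder is an even cactus with a bridge, and none of its cycles contains a vertex of $S$.
	Thus $(*)$ holds by Lemma~\ref{lem:close}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The components of $G$ are decomposable and can be colored independently.
	Apply Theorem~\ref{thm:cacti} to those that are cacti, and Lemma~\ref{lem:main} to the others.
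\end{proof}

\section{Discussion}

The bound in Theorem~\ref{thm:main} is attained by the infinite family of cubic graphs of girth $4$ from~\cite{Six}.
Theorem~\ref{thm:cacti} is the only earlier result on which our proof depends, and it is needed only for components that are cacti.
Every cactus has a vertex of degree at most $2$, so for cubic graphs the bound follows from Lemma~\ref{lem:main} alone.
The proof of that lemma also gives a polynomial-time algorithm, because the set $I$ only has to be maximal and can be chosen greedily.

Our argument does not carry over to larger degrees.
When the maximum degree is $4$, a vertex can have a neighbor in $I$ and still have three neighbors in a block of $G-I$, so the graph $G-I$ need not be a cactus.
Since the exceptional graph $H_0$ has maximum degree $5$, there is just one further degree for which the conjecture may hold in its original form.

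\begin{question}
	Does every decomposable graph of maximum degree $4$ have a LIEC with at most three colors?
\end{question}

\end{document}
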